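\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Finite-dimensional estimation algebras\\ of order at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\up}{\mathsf{e}}
\newcommand{\dn}{\mathsf{f}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We study Brockett's problem of classifying the finite-dimensional
estimation algebras of nonlinear filtering. We determine all such
algebras whose elements have order at most three, for arbitrary state
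dimension, linear rank and smooth drift. First we use a Gaussian
integral of Poisson brackets to show that order three does not occur.
Then we prove that the observations are affine and generate an ideal of
first order operators, whose symbols are commuting Killing fields and
whose commutators are constants. This reduces Brockett's problem to
Levine's conjecture that the order never exceeds two. We do not prove
that conjecture in general, but we give conditions which any
counterexample has to satisfy.
\end{abstract}

\section{Introduction}

Estimation algebras were introduced by Brockett and Clark \cite{BC} and
by Mitter \cite{Mi} in order to decide when a nonlinear filter can be
computed from finitely many statistics. One considers a signal $x_t$ in
$\R^n$ and an observation $y_t$ in $\R^m$ with
\begin{equation}
  dx_t=f(x_t)\,dt+dv_t,\qquad dy_t=h(x_t)\,dt+dw_t ,
\end{equation}
where $f$ and $h$ are smooth and $v,w$ are independent standard Brownian
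motions. The unnormalized conditional density of $x_t$ is governed by
the equation $d\rho=L\rho\,dt+\sum_i h_i\rho\circ dy^i$, where
\begin{equation}\label{eq:L}
  L=\tfrac12\Delta-f\cdot\nabla-\dv f-\tfrac12|h|^2 .
\end{equation}
The \emph{estimation algebra} $E$ is the real Lie algebra of differential
operators generated by $L,h_1,\dots,h_m$. It has finite dimension for
the Kalman--Bucy filter and for the filters of Bene\v{s} \cite{Be}.
Brockett proposed in 1983 to classify all finite-dimensional estimation
algebras \cite{Br}.

Two conjectures have guided the work on this problem. Suppose that
$\dim E<\infty$. \emph{Mitter's conjecture} says that every function in
$E$ is affine, and \emph{Levine's conjecture} says that every operator in
$E$ has order at most two. Ocone \cite{Oc} showed that the functions in
$E$ are at most quadratic. Wong \cite{Wo} obtained structure theorems
under analyticity and growth conditions on $f$, and Tam, Wong and Yau
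\cite{TWY} studied gradient drifts. Cohen de Lara \cite{CL} studied
geometrically the algebras spanned by $L$ and first order operators.

The dimension $r$ of the space of gradients of affine functions in $E$
is called the \emph{linear rank}. For $r=n$ the classification was
completed by Yau and his collaborators \cite{Ya,YH}. For $r<n$ there is
the classification in state dimension two by Wu and Yau \cite{WY}, and
there are structure results for special values of $n$ and $r$, see
e.g.~\cite{SY}.

Here we impose no condition on $n$, $r$, $f$ or $h$, and restrict the
order instead. By the \emph{order of $E$} we mean the largest order of
its elements. Let $N$ be the ideal of $E$ generated by $h_1,\dots,h_m$,
so that $E=\R L+N$.

\begin{theorem}\label{thm:main}
For a finite-dimensional estimation algebra $E$ the following are
equivalent.
\begin{enumerate}
\item The order of $E$ is at most three.
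\item The elements of $E$ of largest order have bounded leading
coefficients.
\item The principal symbol of every element of $E$ has a complete
Hamiltonian vector field.
\item The ideal $N$ consists of operators $K+\phi$, where the $K$ are
mutually commuting Killing fields of $\R^n$ and the $\phi$ are functions.
All functions in $E$ are affine, and $[N,N]\subseteq\R\cdot1$.
\end{enumerate}
\end{theorem}

In case (4) the algebra is a semidirect product $\R L\ltimes N$, and $N$
is abelian or the sum of a Heisenberg algebra and an abelian one. So
Levine's conjecture implies both Mitter's conjecture and a description of
all finite-dimensional estimation algebras. The theorem falls short of a
full solution of Brockett's problem, since it does not exclude algebras
of order four or more.

Sect.~\ref{sec:symbols} fixes the notation and shows how the ideals of
$E$ are obtained from commutators with the generators. In
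Sect.~\ref{sec:order} we prove that each of (1)--(3) forces the order to
be two. For algebras of order two we show in Sect.~\ref{sec:affine} that
the observations are affine, and in Sect.~\ref{sec:structure} we
determine $N$. Sect.~\ref{sec:models} describes the corresponding
filtering models and the obstacle in higher order.

\section{Estimation algebras and their symbols}\label{sec:symbols}

From now on $E$ is finite-dimensional. A \emph{symbol of order $k$} is a
smooth function of $(x,p)\in\R^n\times\R^n$ which is a homogeneous
polynomial of degree $k$ in $p$. For an operator $A$ of order at most $k$
we obtain the symbol $\sigma_k(A)$ by replacing $\partial_i$ with $p_i$
in the terms of order $k$. If $B$ has order at most $l$, then
\begin{equation}\label{eq:symbol}
  \sigma_{k+l-1}([A,B])=\{\sigma_k(A),\sigma_l(B)\},\qquad
  \{a,b\}=\partial_pa\cdot\partial_xb-\partial_xa\cdot\partial_pb .
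\end{equation}
We put $H=\sigma_2(L)=\frac12|p|^2$ and
\begin{equation}
  \up=\{H,\cdot\}=p\cdot\partial_x,\qquad
  \dn=\{\cdot,\tfrac12|x|^2\}=x\cdot\partial_p .
\end{equation}
Then $[\up,\dn]=p\cdot\partial_p-x\cdot\partial_x$. These operators make
the polynomials in $(x,p)$ a direct sum of finite-dimensional
$\mathfrak{sl}_2$-modules. A polynomial which is homogeneous of degree
$k$ in $p$ and of degree $d$ in $x$ has \emph{weight} $k-d$. Weights add
under the Poisson bracket.

The first lemma is well known. For $k=0$ it underlies Ocone's theorem.

\begin{lemma}\label{lem:poly}
Let $\beta$ be a symbol of order $k$ with $\up^j\beta=0$, where $j\ge1$.
Then $\beta$ is a polynomial of degree less than $k+j$ in $x$.
\end{lemma}

\begin{proof}
Take any point as origin. The Taylor term of $\beta$ of degree $d$ in $x$
has weight $k-d$ and is annihilated by $\up^j$. In a finite-dimensional
$\mathfrak{sl}_2$-module, $\up^j$ is injective on the weight spaces of
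weight at most $-j$. Hence all $x$-derivatives of $\beta$ of order $k+j$
vanish at the chosen point.
\end{proof}

Let $N_1=N$ and $N_{j+1}=[N,N_j]$. These are ideals of $E$. To compute
them, commutators with the generators suffice.

\begin{lemma}\label{lem:generators}
The ideal $N$ is the smallest subspace which contains the $h_i$ and is
stable under $\ad L$ and all $\ad h_i$. For $j\ge1$, the ideal $N_{j+1}$
is the smallest subspace which contains all $[h_i,N_j]$ and is stable
under $\ad L$.
\end{lemma}

\begin{proof}
A subspace of $E$ which is stable under $\ad L$ and all $\ad h_i$ is an
ideal. This gives the first statement. Let $M$ be the smallest subspace
in the second one. Then $M\subseteq N_{j+1}\subseteq N_j$, so
$[h_i,M]\subseteq M$, and $M$ is an ideal. Hence
$\{A\in E\mid [A,N_j]\subseteq M\}$ is an ideal. It contains the $h_i$
and therefore $N$. Thus $N_{j+1}\subseteq M$.
\end{proof}

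The point of the lemma is that $\ad h_i$ lowers the order. High order can
therefore be reached only through $\ad L$, which raises it by at most
one.

\section{Bounds for the order}\label{sec:order}

We consider symbols $\beta$ of order $k$ and $S$ of order $k+1$ with
\begin{equation}\label{eq:pair}
  \{H,\beta\}=S\neq0,\qquad \{H,S\}=0,\qquad \{\beta,S\}=0 .
\end{equation}
Both are polynomials by Lemma~\ref{lem:poly}.

\begin{proposition}\label{prop:pair}
Suppose that $E$ has order $k+1\ge3$. Then there are elements of $N$ of
orders $k$ and $k+1$ whose principal symbols satisfy \eqref{eq:pair}.
\end{proposition}

\begin{proof}
Since $E=\R L+N$, the ideal $N$ contains an operator of order $k+1$. The
elements of $N$ of order at most $k$ form a proper subspace which
contains the $h_i$ and is stable under all $\ad h_i$. By
Lemma~\ref{lem:generators} it is not stable under $\ad L$. So there is
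$B\in N$ of order $k$ such that $[L,B]$ has order $k+1$.

Put $\beta=\sigma_k(B)$ and $S=\sigma_{k+1}([L,B])$. By
\eqref{eq:symbol} we have $\{H,\beta\}=S\ne0$ and
\[
  \{H,S\}=\sigma_{k+2}([L,[L,B]]),\qquad
  \{\beta,S\}=\sigma_{2k}([B,[L,B]]).
\]
Both vanish, since $k+2$ and $2k$ exceed the order of $E$.
\end{proof}

Such pairs are obstructed by the positivity of $H$. We begin with the two
simple cases.

\begin{lemma}\label{lem:simple}
If \eqref{eq:pair} holds, then the Hamiltonian vector field of $\beta$ is
not complete, and $S$ is not independent of $x$.
\end{lemma}

\begin{proof}
Along an integral curve of $\{\beta,\cdot\}$ the function $S$ is
constant, and $H$ is affine in time with slope $-S$. Since $H\ge0$, a
curve with $S\ne0$ cannot exist for all times.

Suppose that $S=S(p)$. Choose a unit vector $p_0$ at which $|S|$ attains
its maximum on the unit sphere. Then $\nabla S(p_0)$ is a multiple of
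$p_0$, and Euler's identity gives $\nabla S(p_0)=(k+1)S(p_0)p_0$. Hence
\[
  \{S,\beta\}(x,p_0)=(k+1)S(p_0)\,(\up\beta)(x,p_0)=(k+1)S(p_0)^2\neq0 ,
\]
a contradiction.
\end{proof}

If $S$ has unbounded coefficients there is no maximum, and we replace the
evaluation at $p_0$ by an integral. For a polynomial $a$ let
\begin{equation}
  \tau(a)=\int_{\R^{2n}}a\,e^{-Q}\,dx\,dp,\qquad
  Q=\tfrac12(|x|^2+|p|^2).
\end{equation}
Integration by parts gives $\int\{a,b\}e^{-Q}=\int a\{b,e^{-Q}\}$. Since
$\{b,Q\}=\dn b-\up b$, this reads
\begin{equation}\label{eq:tau}
  \tau(\{a,b\})=\tau\big(a\,(\up b-\dn b)\big).
\end{equation}

\begin{lemma}\label{lem:gauss}
If \eqref{eq:pair} holds, then the degree $d$ of $S$ in $x$ satisfies
$1\le d\le k-2$. In particular $k\ge3$.
\end{lemma}

\begin{proof}
We have $d\ge1$ by Lemma~\ref{lem:simple}. Write $S=\sum_u S_u$ with
$S_u$ of weight $u$. Each $S_u$ lies in the kernel and in the image of
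$\up$, so $S_u=0$ for $u\le0$. Moreover $\up\dn S_u=uS_u$. Therefore
\[
  \beta=\sum_{u\ge1}\frac1u\,\dn S_u+\gamma,\qquad \up\gamma=0 ,
\]
and the weight components $\gamma_v$ of $\gamma$ vanish for $v<0$.

The smallest weight occurring in $S$ is $w=k+1-d$. We have to show that
$w\ge3$, so suppose that $w\in\{1,2\}$. The component of weight $2w-2$ of
the equation $\{\beta,S\}=0$ is then
\begin{equation}\label{eq:lowest}
  \frac1w\{\dn S_w,S_w\}+\{\gamma_{w-2},S_w\}=0 .
\end{equation}
For $w=1$ the second term is zero. For $w=2$ the polynomial $\gamma_0$ is
a highest weight vector of weight zero, so $\up\gamma_0=\dn\gamma_0=0$,
and $\tau(\{S_w,\gamma_0\})=0$ by \eqref{eq:tau}. In both cases
\eqref{eq:tau} and \eqref{eq:lowest} give
\[
  0=\tau(\{\dn S_w,S_w\})=-\tau\big((\dn S_w)^2\big).
\]
Thus $\dn S_w=0$ and $wS_w=\up\dn S_w=0$, a contradiction.
\end{proof}

A polynomial symbol with bounded coefficients is independent of $x$. So
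the proposition and the two lemmas give the first part of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:order}
Each of the conditions (1), (2), (3) of Theorem~\ref{thm:main} implies
that $E$ has order two.
\end{theorem}

\section{Linearity of the observations}\label{sec:affine}

In this section and the next one $E$ has order two. Then
\begin{equation}\label{eq:killing}
  \up\,\sigma_2(A)=\sigma_3([L,A])=0\qquad\text{for all }A\in E .
\end{equation}
A function $\varphi\in E$ satisfies
$\up^3\varphi=\sigma_3((\ad L)^3\varphi)=0$, so it is a polynomial of
degree at most two. We denote its Hessian by $M_\varphi$. For functions
$\varphi,\psi\in E$ we have
\begin{equation}\label{eq:gamma}
  [[L,\varphi],\psi]=\nabla\varphi\cdot\nabla\psi\in E ,
\end{equation}
and this function has Hessian $M_\varphi M_\psi+M_\psi M_\varphi$.

Given coordinates $x=(x',x'')\in\R^l\times\R^{n-l}$ with $l\ge1$, let
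$\mathcal E=x'\cdot\nabla'$ be the Euler field in $x'$. Its use in this
subject goes back to the work on maximal rank, see \cite{Ya,WY}. We
recall the basic fact.

\begin{lemma}\label{lem:euler}
Let $a$ be a smooth function with $P(\mathcal E)a=0$ for a nonzero
polynomial $P$. Then $a$ is a polynomial in $x'$ with coefficients smooth
in $x''$.
\end{lemma}

\begin{proof}
Choose a positive integer $j$ larger than the real parts of the roots of
$P$. Write $a=a_0+a_1$, where $a_0$ is a polynomial in $x'$ of degree
less than $j$ and $a_1$ vanishes to order $j$ along $x'=0$. The field
$\mathcal E$ preserves this decomposition, so $P(\mathcal E)a_1=0$. Hence
$t\mapsto a_1(e^tx',x'')$ is an exponential polynomial whose exponents
are roots of $P$. It is $O(e^{jt})$ as $t\to-\infty$, and so it vanishes.
\end{proof}

\begin{proposition}\label{prop:affine}
If $E$ has order two, then $h_1,\dots,h_m$ are affine.
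\end{proposition}

\begin{proof}
Suppose that the Hessian $M$ of some $h_i$ has an eigenvalue $s\neq0$,
and let $\Pi$ be the orthogonal projection onto the eigenspace. By
\eqref{eq:gamma} every polynomial in $M$ without constant term is the
Hessian of a function in $E$. So there is $\varphi\in E$ with
$M_\varphi=\Pi$, and $q=\frac12|\nabla\varphi|^2$ lies in $E$. After a
Euclidean change of coordinates we have $x=(x',x'')$ with $x'\in\R^l$ and
\begin{equation}\label{eq:growth}
  q=\tfrac12|x'|^2+\mathrm{const},\qquad
  h_i=\tfrac s2|x'|^2+O(1+|x'|)\quad\text{for }|x''|\le1 .
\end{equation}

We first change the gauge. Write $f=(f',f'')$ and let
$g(x)=\int_0^1x'\cdot f'(tx',x'')\,dt$, so that
$\mathcal Eg=x'\cdot f'$. The Lie algebra $\tilde E=e^{-g}Ee^{g}$ has
order two. It contains $q$ and
\[
  \tilde L=e^{-g}Le^{g}=\tfrac12\Delta-b\cdot\nabla+c ,
\]
where $c$ is smooth and $b=f-\nabla g$ satisfies $x'\cdot b'=0$. Hence it
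contains $Z=[\tilde L,q]=\mathcal E+l/2$.

Next we bound the coefficients of $\tilde L$. Some nonzero polynomial in
$\ad Z$ annihilates $\tilde E$. By Lemma~\ref{lem:euler} all coefficients
of all operators in $\tilde E$ are polynomials in $x'$. Thus
$\tilde E=\bigoplus_j\tilde E_j$, where $\ad Z$ acts on $\tilde E_j$ by
the integer $j$. Here $j\ge-2$, because the order is two. The component
of $\tilde L$ in $\tilde E_{-2}$ is $\frac12\Delta'$, and the component
of $q$ in $\tilde E_2$ is $\frac12|x'|^2$. So $\tilde E$ contains the
$\mathfrak{sl}_2$-triple $(\frac12|x'|^2,Z,-\frac12\Delta')$. It follows
that $\tilde E_j=0$ for $j>2$, and that
$\tilde E_2=(\ad q)^2\tilde E_{-2}$ consists of functions. Applied to
$\tilde L$, this shows that $c$ has degree at most two in $x'$ and that
$b''$ has degree at most one in $x'$.

Finally we compare this with the term $-\frac12|h|^2$ in $L$. For
$R\ge2$ let
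\[
  \rho=1-(|x'|-R)^2-|x''|^2,\qquad \chi=\max(\rho,0)^4 .
\]
The function $\chi$ is $C^2$ with compact support. Where $\rho>0$ we have
$|\nabla\rho|^2=4(1-\rho)$, and $\Delta\rho$ is bounded independently of
$R$. There we also have $b'\cdot\nabla'\rho=0$, $b''=O(R)$ and
$c=O(R^2)$. Hence, with constants independent of $R$,
\begin{align*}
  \tilde L\chi
  &=6\rho^2|\nabla\rho|^2+2\rho^3\Delta\rho
    -4\rho^3\,b''\cdot\nabla''\rho+c\rho^4\\
  &\ge\rho^2\,(24-CR\rho-CR^2\rho^2)\ \ge\ -C'R^2\chi .
\end{align*}
By \eqref{eq:growth}, $|h|^2\ge s^2R^4/8$ on the support of $\chi$ for
large $R$. So for large $R$ the function
$(\tilde L+\frac12|h|^2)\chi$ is nonnegative and not identically zero. On
the other hand, by \eqref{eq:L},
\[
  e^{g}\big(\tilde L+\tfrac12|h|^2\big)\chi
  =\tfrac12\Delta(e^g\chi)-\dv(f\,e^g\chi)
\]
has integral zero. This is a contradiction.
\end{proof}

\section{The structure of the observation ideal}\label{sec:structure}

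Let $\mathfrak r$ be the solvable radical of $E$ and $\mathfrak n$ its
largest nilpotent ideal. We use two standard facts \cite[Ch.~I,
\S5]{Bo}: one has $[E,\mathfrak r]\subseteq\mathfrak n$, and
$\mathfrak n$ is the set of all $A\in\mathfrak r$ for which $\ad A$ is
nilpotent on $E$.

\begin{lemma}\label{lem:nilpotent}
If $E$ has order two, then $N$ is nilpotent.
\end{lemma}

\begin{proof}
Let $\varphi\in\mathfrak r$ be a function. Then $\ad[L,\varphi]$ is
nilpotent. By \eqref{eq:gamma} the function $(\ad[L,\varphi])^j\varphi$
has Hessian $2^jM_\varphi^{\,j+1}$. Since $M_\varphi$ is symmetric, it is
zero. So the functions in $\mathfrak r$ are affine. Let $W\subseteq\R^n$
be the space of their gradients.

We claim that every affine function $\ell\in E$ lies in $\mathfrak r$.
Suppose not. After subtracting a function in $\mathfrak r$ we may assume
that $v=\nabla\ell$ is orthogonal to $W$. We have $v\ne0$, since a
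constant in $E$ is central and hence lies in $\mathfrak r$. As $\ad\ell$
lowers the order, the image of $\ell$ in the semisimple algebra
$E/\mathfrak r$ is a nonzero nilpotent element. By the Jacobson--Morozov
theorem it belongs to an $\mathfrak{sl}_2$-triple. So there is $A\in E$
with
\[
  \psi:=[\ell,[\ell,A]]\equiv\ell\pmod{\mathfrak r}.
\]
Since $A$ has order at most two, $\psi$ is the function
$2\sigma_2(A)(x,v)$. Evaluating \eqref{eq:killing} at $p=v$ gives
$v\cdot\nabla\psi=0$. But $\psi-\ell$ is a function in $\mathfrak r$, so
also $v\cdot\nabla(\psi-\ell)=0$. Hence $|v|^2=0$, a contradiction.

By the claim and Proposition~\ref{prop:affine}, the $h_i$ lie in
$\mathfrak r$. Since $\ad h_i$ is nilpotent, they lie in $\mathfrak n$.
Thus $N\subseteq\mathfrak n$.
\end{proof}

We now repeat the argument of Proposition~\ref{prop:pair} along the lower
central series of $N$.

\begin{lemma}\label{lem:first}
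If $E$ has order two, then all elements of $N$ have order at most one.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:nilpotent} gives a largest $j$ for which $N_j$
contains an operator of order two. Let $M\subsetneq N_j$ be the subspace
of elements of order at most one. If $j=1$, then $M$ contains the $h_i$
and is stable under all $\ad h_i$. If $j>1$, then $M$ contains all
$[h_i,N_{j-1}]$. In both cases Lemma~\ref{lem:generators} shows that $M$
is not stable under $\ad L$.

Choose $B\in M$ such that $[L,B]$ has order two, and put
$\beta=\sigma_1(B)$ and $S=\sigma_2([L,B])$. Then $\{H,\beta\}=S\ne0$,
and $\{H,S\}=0$ by \eqref{eq:killing}. The operator $[B,[L,B]]$ lies in
$N_{j+1}$, so it has order at most one and $\{\beta,S\}=0$. Thus
\eqref{eq:pair} holds with $k=1$, which contradicts
Lemma~\ref{lem:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1), (2) or (3). By Theorem~\ref{thm:order} and
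Lemma~\ref{lem:first}, every element of $N$ has the form $B=K+\phi$ with
a vector field $K$ and a function $\phi$. Since $[L,B]\in N$ has order at
most one, $\up(K\cdot p)=0$. This is Killing's equation, so $K(x)=Ax+a$
with $A$ skew-symmetric.

By Lemma~\ref{lem:nilpotent} these fields form a nilpotent Lie algebra
$\mathfrak a$. Their linear parts form a nilpotent subalgebra of
$\mathfrak{so}(n)$, hence they commute. The bracket of $Ax+a$ and
$A'x+a'$ is therefore the constant field $t=A'a-Aa'$. By nilpotency, a
power of $A$ annihilates $t$. As $A$ is skew-symmetric, $At=0$, and
likewise $A't=0$. Hence $|t|^2=t\cdot(A'a-Aa')=0$, and $\mathfrak a$ is
abelian.

Consequently the ideal $[N,N]$ consists of functions. For
$\varphi\in[N,N]$ the operator $[L,\varphi]$ is again a function, so
$\nabla\varphi=0$. Thus $[N,N]\subseteq\R\cdot1$. Any function
$\varphi\in E=\R L\oplus N$ lies in $N$. Then $\nabla\varphi$ is a
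Killing field, so the Hessian of $\varphi$ is skew-symmetric and
vanishes. This proves (4).

Conversely, if (4) holds, every principal symbol is a multiple of $H$, the
symbol of a Killing field, or an affine function. This gives (1), (2) and
(3).
\end{proof}

\begin{corollary}
In the situation of Theorem~\ref{thm:main}, let $s$ be the dimension of
the space of linear parts of $\mathfrak a$. Then $r\le n-2s$ and
$\dim E\le n+r-s+2$.
\end{corollary}

\begin{proof}
The common kernel of an $s$-dimensional abelian subalgebra of
$\mathfrak{so}(n)$ has dimension at most $n-2s$. It contains the constant
fields in $\mathfrak a$, and these include the gradients of the functions
in $E$. So $r\le n-2s$ and $\dim\mathfrak a\le n-s$. The functions in $E$
form a space of dimension at most $r+1$.
\end{proof}

\section{Filtering models and algebras of higher order}\label{sec:models}

We translate Theorem~\ref{thm:main} into conditions on $f$ and $h$. As is
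customary, put
\begin{equation}
  D_i=\partial_i-f_i,\qquad
  \omega_{ij}=\partial_if_j-\partial_jf_i,\qquad
  \eta=\dv f+|f|^2+|h|^2 .
\end{equation}
Then $L=\frac12(\sum_iD_i^2-\eta)$ and $[D_j,D_i]=\omega_{ij}$. The
matrix $(\omega_{ij})$ is Wong's matrix. For a Killing field $K$ and a
function $\phi$ define
\begin{equation}
  \delta(K,\phi)=\big(X,\ \tfrac12K\cdot\nabla\eta\big),\qquad
  X^j=\sum_iK^i\omega_{ij}+\partial_j\phi .
\end{equation}

\begin{proposition}
The estimation algebra of $(f,h)$ is finite-dimensional of order at most
three if and only if the pairs $(0,h_1),\dots,(0,h_m)$ lie in a
finite-dimensional $\delta$-stable space $V$ of pairs $(K,\phi)$ whose
first components are mutually commuting Killing fields.
\end{proposition}

\begin{proof}
Let $Y=K\cdot D+\phi$ with $K$ a Killing field. Then
$[D_j,Y]=\sum_i(\partial_jK^i)D_i+X^j$. The matrix $(\partial_jK^i)$ is
constant and skew-symmetric, so it drops out of
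$\sum_j(D_j[D_j,Y]+[D_j,Y]D_j)$. Hence
\[
  [L,Y]=X\cdot D+\tfrac12\dv X+\tfrac12K\cdot\nabla\eta .
\]
Killing fields have no divergence, so $\ad L$ corresponds to $\delta$
whenever $X$ is a Killing field. If $E$ is finite-dimensional of order at
most three, we can therefore take $V=N$ by Theorem~\ref{thm:main}.

Conversely, regard a given $V$ as a space of operators. It is stable
under $\ad L$, and so is $[V,V]$. The latter consists of functions, which
must then be constant. Thus $\R L+V+\R\cdot1$ is a finite-dimensional Lie
algebra of order two containing $E$.
\end{proof}

For $r=n$ the corollary shows that $\mathfrak a$ consists of
translations. For smaller rank rotations do occur, and Wong's matrix need
not be constant, even in the rows belonging to observed coordinates.

\begin{example}
Write $x=(u,z)\in\R^a\times\R^b$. Let $R_1,\dots,R_a$ be commuting
skew-symmetric $b\times b$ matrices and $J_i=(R_iz)\cdot\nabla_z$. Let
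$\xi$ be any smooth vector field on $\R^b$ commuting with all $J_i$. For
constant matrices $F$ and $C$ put
\[
  f(u,z)=\Big(Fu,\ \xi(z)+\sum_iu_iR_iz\Big),\qquad h=Cu .
\]
Rotations driven by a linear system are classical in filtering, see
\cite{LW}. Here $L=L_u+L_z-\sum_iu_iJ_i$, where $L_u$ is the operator of
the linear model $(Fu,Cu)$, and $L_z$ acts in $z$ and commutes with the
$J_i$. So $N$ is contained in the span of $1$, the $u_i$, the
$\partial_{u_i}$ and the $J_i$.

The smallest case is $f=(0,-x_1x_3,x_1x_2)$ and $h=x_1$. With
$J=x_2\partial_3-x_3\partial_2$ one finds
\[
  [L,x_1]=\partial_1,\qquad [L,\partial_1]=x_1+J,\qquad [L,J]=0 .
\]
Thus $E$ has the basis $L,x_1,\partial_1,J,1$, while $\omega_{12}=-x_3$.
\end{example}

By Sect.~\ref{sec:order}, a counterexample to Levine's conjecture has
order $k+1\ge4$ and contains operators whose symbols satisfy
\eqref{eq:pair}. The flow of $\beta$ is then incomplete, and the degree
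of $S$ in $x$ lies between $1$ and $k-2$. Symbols with these properties
exist, so the relations \eqref{eq:pair} alone cannot give the full
conjecture.

\begin{example}
On $\R^2$ let $J=x_2p_1-x_1p_2$ and
\[
  S=|p|^4p_1^2J,\qquad
  T=\frac{|p|^2\,x\cdot p+6p_1p_2J}{|p|^4},\qquad \beta=TS .
\]
Then $\beta$ is a polynomial symbol of order six, $\up S=0$ and
$\up T=1$, so $\up\beta=S$. Write $S=x\cdot U(p)$ and $T=x\cdot V(p)$. In
the coordinates $\varrho=|p|$ and $t=p_2/p_1$ these vector fields are
\[
  U=\varrho^6\partial_t,\qquad
  V=\varrho^{-1}\partial_\varrho+6\varrho^{-2}\,t\,\partial_t .
\]
They commute. Hence $\{T,S\}=0$, and \eqref{eq:pair} holds.
\end{example}

We do not know whether such symbols occur in an estimation algebra. By
Proposition~\ref{prop:pair} and Theorem~\ref{thm:main}, a negative answer
to the following question would complete the classification.

\begin{question}
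Can two elements of a finite-dimensional estimation algebra have
principal symbols satisfying \eqref{eq:pair}?
\end{question}

\end{document}
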